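\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\seed}{\mathbf{s}}
\newcommand{\ep}{\varepsilon}
\newcommand{\uw}{\underline{w}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Straightening Bott--Samelson charts]{Principal minors and Poisson-compatible cluster structures on Bott--Samelson charts}
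\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheah used frayed Demazure weaves to show that every affine chart of a Bott--Samelson variety has a cluster structure compatible with the standard Poisson structure, and that the transition from the Bott--Samelson cell is rational quasi-cluster. We give a short proof, uniform in the Dynkin type. A factorisation in $SL_2$ splits off the unsupported coordinates, and one telescoping sum for principal minors gives all the Poisson brackets. The brackets in turn determine the exchange ratios, so the transition functions can be handled by comparing cluster variables alone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\subsection{Scientific context}
The Bott--Samelson variety of a word $\uw$ is covered by affine spaces $\cO^\gamma$, one for each subexpression $\gamma$. Elek and Lu \cite{EL21} wrote down the standard Poisson bracket on each of them. The chart $\cO^{\uw}$ of the full subexpression is the Bott--Samelson cell, and its cluster structure is well understood \cite{GY18,SW21,CGGLSS25,LLM26}. The other charts were treated by Cheah \cite{Che26}. We reprove his theorem, with the same seeds. Below, $\gamma^+$ is the word formed by the supported letters of $\gamma$.

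\begin{mainthm}[Cheah]
Let $G$ be a complex semisimple group and let $\gamma$ be a subexpression of $\uw$ with $m$ unsupported letters.
\begin{enumerate}[(1)]
\item There is an isomorphism $\cO^\gamma\cong\cO^{\gamma^+}\times\mathbb{A}^m$ whose first component $\rho$ is Poisson. The coordinates of $\mathbb{A}^m$ are log-canonical with each other and with those of $\cO^{\gamma^+}$.
\item Let $\seed(\gamma)$ be the pullback of the standard seed of $\cO^{\gamma^+}$, with the coordinates of $\mathbb{A}^m$ as isolated frozen variables. Then $\cA(\seed(\gamma),\emptyset)=\C[\cO^\gamma]$, and this cluster structure is compatible with the standard Poisson structure.
\item The seed $\seed(\gamma)$ is quasi-equivalent to a freezing of a seed mutation equivalent to $\seed(\uw)$. The maps $\cO^{\uw}\dashrightarrow\cO^\gamma$ and $\cO^{\uw}\dashrightarrow\cO^{\gamma^+}$ are rational quasi-cluster.
\end{enumerate}
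\end{mainthm}

\subsection{Poisson compatibility}
In \cite{Che26}, the map $\rho$ is assembled from weave vertices after prefixing a word for the longest element. The vertices are checked to be Poisson in rank two, and non-simply-laced types are reached by folding. Compatibility on the cell is a separate matrix computation, and part (3) is a case analysis of exchange matrices.

None of these steps is needed here. We define $\rho$ by a recursion in rank one. We then observe that a principal minor, evaluated in two charts, changes only by a monomial in the unsupported coordinates, and that the brackets of this monomial telescope (Lemma \ref{lem:telescope}). This gives both (1) and the compatibility on the cell. The results we quote are the Elek--Lu formula, the Laurent phenomenon, and the invariance of compatibility under mutation. The known equality $\cA(\seed(\uw),\emptyset)=\C[\cO^{\uw}]$, which is an input in \cite{Che26}, is reproved along the way.

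\subsection{Earlier work}
From \cite{Che26} we keep the idea of moving lower triangular factors leftwards, which goes back to \cite{CGGS24}. We also keep the use of the fully unsupported chart and the left-to-right order in part (3). Cheah reports that Lu and Yakimov had found the change of coordinates in (1) in unpublished work. Similar splittings for homogeneous spaces appear in \cite{LY19}. Common representatives for left and right Bruhat cells, as in Lemma \ref{lem:pass}, are used in \cite{LMo18}. The Hamiltonian vector fields of minors on the cell (Corollary \ref{cor:normal}) were computed by Lu and Mi \cite{LM17}.

Seeds attached to chains of intervals, and the principle that brackets and weights determine an exchange matrix, are due to Goodearl and Yakimov \cite{GY18}; see also \cite{KKOP24,LLM26}. The proof of Corollary \ref{cor:cell} is the two-cluster argument of \cite{GLS13}. Our contribution is the derivation of the theorem from Lemma \ref{lem:telescope}.

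\subsection{Structure of the paper}
Sections \ref{sec:cluster} and \ref{sec:charts} fix notation. Part (1) is proved in Section \ref{sec:straight} and part (2) in Section \ref{sec:main}. Section \ref{sec:transition} reproves the equality for the cell and establishes part (3). We do not revisit the results of \cite{Che26} on braid varieties or on M\'enard's algorithm.

\section{Background on cluster algebras}\label{sec:cluster}

\subsection{Seeds and morphisms}
A \emph{seed} $\seed$ in a field $K$ consists of free generators $(A_j)_{j\in J}$ of $K$ over $\C$, a subset $J_{\mathrm{uf}}\subseteq J$ of mutable indices, and an integer matrix $(\ep_{jk})_{j\in J,\,k\in J_{\mathrm{uf}}}$ with skew-symmetrisable square part. Its \emph{exchange ratios} are $y_k=\prod_jA_j^{\ep_{jk}}$. Mutation at $k$ changes the matrix by the usual rule and replaces $A_k$ by
\begin{equation}\label{eq:mutation}
A_k^{-1}(1+y_k)\prod_jA_j^{\max(0,-\ep_{jk})}.
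\end{equation}
The algebra $\cA(\seed,\emptyset)$ is generated by the variables of all seeds mutation equivalent to $\seed$, with no frozen variable inverted. By the Laurent phenomenon (\cite[Theorem 3.1]{FZ02}, \cite[Proposition 11.2]{FZ03}), each of its elements is a Laurent polynomial in each of these seeds, with non-negative exponents on the frozen variables.

Two seeds in $K$ are \emph{quasi-equivalent} \cite{Fra16} if their mutable indices can be matched so that the following hold: the frozen variables generate the same subgroup of $K^\times$, matched variables differ by elements of this subgroup, and matched exchange ratios are equal.

An embedding between the fields of two seeds is \emph{rational quasi-cluster} \cite[Definition 4.1]{BY25} if it has the following form for some set $S$ of indices of the target. Modulo Laurent monomials in the variables indexed by $S$, the mutable variables and some of the frozen ones go to distinct variables indexed outside $S$, and the other frozen variables go to $1$. Mutable indices go to mutable indices, and exchange ratios are preserved.

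\subsection{Compatible Poisson brackets}
Suppose that $K$ has a Poisson bracket and an action of a torus preserving it. Call an eigenvector $f$ of the torus \emph{homogeneous}, and write $\wt f$ for its weight. Put
\[
\Omega(f,h)=\{f,h\}/fh .
\]
This pairing is skew-symmetric and turns products in either argument into sums. A family is \emph{log-canonical} if $\Omega$ takes integer values on it. A cluster structure is \emph{compatible} if the variables of every seed are log-canonical.

\begin{defn}\label{def:adapted}
Fix positive integers $(d_k)_{k\in J_{\mathrm{uf}}}$. A seed is \emph{adapted} if its variables are homogeneous and log-canonical, and
\[
\wt y_k=0,\qquad \Omega(A_j,y_k)=d_k\delta_{jk}\qquad(j\in J,\ k\in J_{\mathrm{uf}}).
\]
\end{defn}

\begin{lem}[{\cite[Theorem 1.4 and Lemma 2.3]{GSV03}, \cite[\S3]{BZ05}}]\label{lem:GSV}
A mutation of an adapted seed is adapted, with the same $d_k$. In particular an adapted seed defines a compatible cluster structure.
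\end{lem}

\section{Bott--Samelson varieties and charts}\label{sec:charts}

\subsection{Notation and conventions}
We may take $G$ simply connected. Let $B=TU$ and $B^-=TU^-$ be opposite Borel subgroups, with simple roots $\alpha_i$, fundamental weights $\omega_i$ and simple reflections $s_i$. Fix an invariant form with $\langle\alpha_i,\alpha_i\rangle\in2\Z_{>0}$, so that weights pair integrally with roots. Put $a_{ij}=\langle\alpha_i,\alpha_j^\vee\rangle$. A pinning gives homomorphisms $\varphi_i:SL_2\to G$, root subgroups $u_{\pm i}(z)$, and elements
\[
\dot s_i=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
B_i(z)=u_i(z)\dot s_i=\varphi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix}.
\]
Multiplying $2\times2$ matrices gives
\begin{equation}\label{eq:SL2}
B_i(z)u_{-i}(r)=B_i(z-r),\qquad u_{-i}(z)=B_i(z^{-1})\alpha_i^\vee(z)u_i(z^{-1}).
\end{equation}
Let $P_i=L_iV_i$ be the Levi decomposition of $P_i=B\cup Bs_iB$, and let $V_i^-\subset U^-$ be opposite to $V_i$. The element $B_i(z)\in L_i$ normalises $V_i$ and $V_i^-$.

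For any weight $\lambda$, the \emph{principal minor} $\Delta_\lambda$ is the rational function on $G$ with $\Delta_\lambda(u^-tu)=t^\lambda$ for $u^-\in U^-$, $t\in T$, $u\in U$. It is regular for dominant $\lambda$, and $\Delta_{\lambda+\mu}=\Delta_\lambda\Delta_\mu$. The next lemma is standard; part (c) is a form of \cite[Theorem 1.17]{FZ99}.

\begin{lem}\label{lem:minors}
Let $g\in G$.
\begin{enumerate}[(a)]
\item For $j\ne i$, we have $\Delta_{\omega_j}(B_i(z)g)=\Delta_{\omega_j}(g)=\Delta_{\omega_j}(gB_i(z))$.
\item Both $\Delta_{\omega_i}(B_i(z)g)$ and $\Delta_{\omega_i}(gB_i(z))$ equal $z\Delta_{\omega_i}(g)$ plus a term independent of $z$.
\item $\Delta_{\omega_i}(B_i(z)g)\,\Delta_{\omega_i}(gB_i(z'))=\Delta_{\omega_i}(B_i(z)gB_i(z'))\,\Delta_{\omega_i}(g)+\Delta_{2\omega_i-\alpha_i}(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $V_i^-L_iV_i$ is dense, we may assume $g\in L_i$. On $L_i$, the minor $\Delta_{\omega_j}$ is a character, trivial on $\varphi_i(SL_2)$. The minor $\Delta_{\omega_i}$ is the top left entry in a two-dimensional representation with determinant $\Delta_{2\omega_i-\alpha_i}$. The claims are now identities for $2\times2$ matrices.
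\end{proof}

\subsection{Bott--Samelson charts}
For $\uw=(i_1,\dots,i_\ell)$, let $Z_{\uw}=P_{i_1}\times^B\cdots\times^BP_{i_\ell}/B$ and $K=\C(Z_{\uw})$. A \emph{subexpression} $\gamma$ is a choice of $\gamma_k\in\{i_k,-i_k\}$ for each $k$. Position $k$ is \emph{supported} if $\gamma_k=i_k$. The chart $\cO^\gamma\cong\mathbb{A}^\ell$ consists of the points $[g_1,\dots,g_\ell]$ with
\[
g_k=\begin{cases}B_{i_k}(z_k)&\text{if $k$ is supported},\\ u_{-i_k}(z_k)&\text{otherwise}.\end{cases}
\]
We write $c_k$ for the coordinates on the cell $\cO^{\uw}$, and $\zeta_k$ for those on the fully unsupported chart $\cO^{-\uw}$. Put
\[
\Delta^\gamma_\lambda[a,b]=\Delta_\lambda(g_a\cdots g_b).
\]
We omit the superscript when $\gamma=\uw$, and an empty interval gives $1$.

By Lemma \ref{lem:minors} and induction, $\Delta_{\omega_i}[a,b]$ is a non-zero polynomial. If $i$ occurs in $[a,b]$, this polynomial has degree one in the coordinates at the first and last occurrence, and involves no coordinate before the first or after the last. In particular each of the families $\Delta_{\omega_{i_k}}[1,k]$ and $\Delta_{\omega_{i_k}}[k,\ell]$ freely generates $K$.

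Let $\gamma^k$ be the ordered product of the $s_{i_j}$ over supported $j\le k$, and put $\beta_k=\gamma^k\alpha_{i_k}$. Left multiplication by $t\in T$ replaces $g_k$ by $t_{k-1}g_kt_k^{-1}$, where $t_k=(\gamma^k)^{-1}t\gamma^k$. With the convention $f(t^{-1}p)=t^{\wt f}f(p)$, this gives
\begin{equation}\label{eq:weights}
\wt z_k=\beta_k,\qquad \wt\Delta^\gamma_\lambda[a,b]=\gamma^b\lambda-\gamma^{a-1}\lambda .
\end{equation}

\subsection{The standard Poisson structure}
Elek and Lu \cite[\S3 and Theorem 4.14]{EL21} showed that the standard Poisson structure on $Z_{\uw}$, which is $T$-invariant, is given on $\cO^\gamma$ for $j<k$ by
\[
\{z_j,z_k\}=\begin{cases}\langle\beta_j,\beta_k\rangle z_jz_k&\text{if $j$ is unsupported},\\
-\langle\beta_j,\beta_k\rangle z_jz_k-\langle\alpha_{i_j},\alpha_{i_j}\rangle\sigma_j(z_k)&\text{if $j$ is supported}.\end{cases}
\]
Here $\sigma_j$ generates the left action of $u_{i_j}$ on $Z_{(i_{j+1},\dots,i_\ell)}$. The right-hand side depends only on positions $j,\dots,k$. We use the formula only through the first two of the following facts.
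\begin{enumerate}[(P1)]
\item If $j$ is unsupported and $j<k$, then $\Omega(z_j,z_k)=\langle\beta_j,\beta_k\rangle$.
\item The coordinates $z_a,\dots,z_b$ have the same brackets as on the chart of $(\gamma_a,\dots,\gamma_b)$. Their weights there and on $\cO^\gamma$ differ by the isometry $\gamma^{a-1}$.
\item Fix $f$ and a weight $\mu$. If $\Omega(f,h)=\langle\mu,\wt h\rangle$ for a set of homogeneous elements $h$, then the same holds for every homogeneous element of the field they generate.
\end{enumerate}
Fact (P3) holds because $f^{-1}\{f,\cdot\}$ and the infinitesimal action of $\mu$ are both derivations.

\subsection{The standard seed for the cell}
Let $k^-$ and $k^+$ be the previous and next positions with the same letter as $k$. The seed $\seed(\uw)$ has variables $A_k=\Delta_{\omega_{i_k}}[1,k]$, and $k$ is mutable when $k^+$ exists. For $i=i_k$ its exchange ratios are
\begin{equation}\label{eq:y}
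y_k=\frac{A_{k^+}}{A_{k^-}}\prod_{j\ne i}\left(\frac{\Delta_{\omega_j}[1,k^+]}{\Delta_{\omega_j}[1,k]}\right)^{a_{ij}},
\end{equation}
with $A_{k^-}=1$ if $k^-$ does not exist. By Lemma \ref{lem:minors}(a), each minor here is $1$ or a variable of the seed. Reading off exponents gives the interlacing exchange matrix used in \cite{Che26}. From now on, an index with letter $i$ has $d_k=\langle\alpha_i,\alpha_i\rangle$.

\section{Straightening non-full Bott--Samelson charts}\label{sec:straight}

\subsection{The map to the supported subword}

\begin{lem}\label{lem:pass}
For $z\in\C$ and $n\in U^-$, there are unique $x\in\C$ and $n'\in U^-$ with $B_i(z)n=n'B_i(x)$. They are polynomial in $(z,n)$, and $x-z$ depends only on $n$.
\end{lem}

\begin{proof}
Write $n=v\,u_{-i}(r)$ with $v\in V_i^-$. By \eqref{eq:SL2} we can take $n'=B_i(z)vB_i(z)^{-1}$ and $x=z-r$. Uniqueness holds because $B_i(x)B_i(x')^{-1}=u_i(x-x')$.
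\end{proof}

On $\cO^\gamma$, start from $n_\ell=1$ and define $n_{k-1}\in U^-$ and $x_k$, from right to left, by
\[
g_kn_k=\begin{cases}n_{k-1}B_{i_k}(x_k)&\text{if $k$ is supported},\\ n_{k-1}&\text{otherwise}.\end{cases}
\]
Let $\rho:\cO^\gamma\to\cO^{\gamma^+}$ be the map with components $x_k$. Since $x_k-z_k\in\C[z_{k+1},\dots,z_\ell]$, the $x_k$ and the $m$ unsupported $z_j$ define an isomorphism
\begin{equation}\label{eq:product}
\cO^\gamma\cong\cO^{\gamma^+}\times\mathbb{A}^m.
\end{equation}
By uniqueness, $t\in T$ replaces $n_k$ by $t_kn_kt_k^{-1}$ and $B_{i_k}(x_k)$ by $t_{k-1}B_{i_k}(x_k)t_k^{-1}$. So $\rho$ is $T$-equivariant.

If all positions after $b$ are supported, then $n_b=1$, and $g_a\cdots g_b$ is $n_{a-1}$ times the product of the $B_{i_k}(x_k)$ over supported $k\in[a,b]$. Letting the letters of $\gamma^+$ keep their positions from $\gamma$, we get
\begin{equation}\label{eq:pullback}
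\rho^*\Delta^{\gamma^+}_\lambda[a,b]=\Delta^\gamma_\lambda[a,b]\qquad\text{if all positions after $b$ are supported.}
\end{equation}

\begin{rem}\label{rem:same}
The map $\rho$ is the one in \cite{Che26}. Indeed, iterating Lemma \ref{lem:pass} gives a right action of $U^-$ on the coordinates of any positive word. By uniqueness, $\rho$ is obtained by letting each unsupported factor in turn, from left to right, act on the positive word before it. The action commutes with forgetting a prefix. It also commutes with braid moves, since for a reduced word the coset $U^-B_{i_1}(c_1)\cdots B_{i_r}(c_r)$ determines the $c_k$. To remove $u_{-i}(z)$, Cheah adds a prefix, braids until the preceding letter is $i$, applies the first identity in \eqref{eq:SL2}, and undoes the braid moves. This computes the action of $u_{-i}(z)$.
\end{rem}

\subsection{Minors under a change of chart}
By \eqref{eq:SL2}, a generic $g_j$ lies in $U\dot s_{i_j}\tau_jU$, where $\tau_j=1$ for supported $j$ and $\tau_j=\alpha_{i_j}^\vee(z_j)$ otherwise. To pass to the coordinates of the cell we move Borel factors to the right, using $U\dot s_iU=u_i(\C)\dot s_iU$. Each later letter reflects the torus part, so
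\begin{equation}\label{eq:change}
g_1\cdots g_\ell\in B_{i_1}(c_1)\cdots B_{i_\ell}(c_\ell)\,\tau\,U,\qquad
\tau=\prod_js_{i_\ell}\cdots s_{i_{j+1}}(\tau_j).
\end{equation}

\begin{lem}\label{lem:telescope}
We have $\Delta^\gamma_\lambda[1,\ell]=N\,\Delta_\lambda[1,\ell]$, where $N$ is a Laurent monomial in the unsupported coordinates of $\cO^\gamma$. Moreover $\wt N=\gamma^\ell\lambda-\uw^\ell\lambda$, and for every unsupported $k$,
\[
\Omega(N,z_k)=-\langle\gamma^\ell\lambda+\uw^\ell\lambda,\beta_k\rangle .
\]
\end{lem}

\begin{proof}
Put $\lambda_j=s_{i_{j+1}}\cdots s_{i_\ell}\lambda$. By \eqref{eq:change}, $N=\tau^\lambda=\prod_jz_j^{e_j}$, where $e_j=\langle\lambda_j,\alpha_{i_j}^\vee\rangle$ for unsupported $j$ and $e_j=0$ otherwise. The weights $\mu_j=\gamma^j\lambda_j$ run from $\mu_0=\uw^\ell\lambda$ to $\mu_\ell=\gamma^\ell\lambda$. For supported $j$ we have $\mu_{j-1}=\mu_j$. For unsupported $j$, the weight $\mu_{j-1}$ is the reflection of $\mu_j$ in $\beta_j$. In both cases $\mu_j-\mu_{j-1}=e_j\beta_j$, and summing gives $\wt N$. For unsupported $k$, (P1) gives
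\[
\Omega(N,z_k)=\sum_j\sgn(k-j)\langle\mu_j-\mu_{j-1},\beta_k\rangle
=\langle\mu_{k-1}+\mu_k-\mu_0-\mu_\ell,\beta_k\rangle ,
\]
and $\mu_{k-1}+\mu_k$ is orthogonal to $\beta_k$.
\end{proof}

\begin{cor}\label{cor:normal}
For every homogeneous $h\in\C(c_a,\dots,c_b)$,
\[
\Omega(\Delta_\lambda[a,b],h)=\langle\uw^{a-1}\lambda+\uw^b\lambda,\wt h\rangle .
\]
\end{cor}

\begin{proof}
By (P2) we may assume $[a,b]=[1,\ell]$. Take $\gamma=-\uw$ in Lemma \ref{lem:telescope}. All the $g_k$ lie in $U^-$, so $\Delta_\lambda[1,\ell]=N^{-1}$. The formula therefore holds for $h=\zeta_1,\dots,\zeta_\ell$, and (P3) finishes the proof.
\end{proof}

\subsection{The Poisson splitting}
Together with \eqref{eq:product} and (P1), the next proposition is part (1) of the theorem.

\begin{prop}\label{prop:split}
The map $\rho$ is Poisson. If $j$ is unsupported and $h$ is a homogeneous rational function of the $x_k$, then $\Omega(z_j,h)=\langle\beta_j,\wt h\rangle$.
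\end{prop}

\begin{proof}
By \eqref{eq:pullback}, the minors $F=\Delta^\gamma_\lambda[a,\ell]$ generate the field $\C(x_k)$. By (P3), it is enough to prove the second claim for $h=F$. If $j<a$, it follows from (P1) and (P3). If $j\ge a$, then (P2) lets us assume $a=1$. Now $F=N\Delta_\lambda[1,\ell]$, and Corollary \ref{cor:normal} and Lemma \ref{lem:telescope} give
\[
\Omega(F,z_j)=\langle\lambda+\uw^\ell\lambda,\beta_j\rangle-\langle\gamma^\ell\lambda+\uw^\ell\lambda,\beta_j\rangle=-\langle\wt F,\beta_j\rangle .
\]

Next let $F'=\Delta^\gamma_{\lambda'}[a',\ell]$ with $a'\ge a$. We claim that
\[
\Omega(F,F')=\langle\gamma^{a-1}\lambda+\gamma^\ell\lambda,\wt F'\rangle .
\]
Again assume $a=1$. What we have just proved gives $\Omega(N,F')=\langle\wt N,\wt F'\rangle$. Adding Corollary \ref{cor:normal}, we get $\Omega(F,F')=\langle\wt N+\lambda+\uw^\ell\lambda,\wt F'\rangle$, which is the claim. By Corollary \ref{cor:normal} for the word $\gamma^+$, the corresponding minors on $\cO^{\gamma^+}$ satisfy the same formula. Thus $\rho^*$ preserves the brackets of a generating set.
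\end{proof}

\begin{eg}\label{eg:running}
We follow an example from \cite{Che26}. In type $A_2$, with $\langle\alpha_i,\alpha_i\rangle=2$, take $\gamma=(1,2,1,-2)$. The recursion gives $x_3=z_3$, $x_2=z_2-z_3z_4$ and $x_1=z_1-z_4$. Here $\beta_1=\beta_4=-\alpha_1$. The bracket $\{z_4,z_1\}=2z_4z_1-2z_4^2$ is not log-canonical, but it becomes $\{z_4,x_1\}=2z_4x_1$ after straightening.
\end{eg}

\section{Compatibility of the cluster and Poisson structures}\label{sec:main}

\begin{prop}\label{prop:cell}
The seed $\seed(\uw)$ is adapted.
\end{prop}

\begin{proof}
Its variables are homogeneous, and they are log-canonical by Corollary \ref{cor:normal}. For $i=i_k$, put
\[
\xi_k=\Delta_{\omega_i}[1,k-1]\,\Delta_{-s_i\omega_i}[1,k].
\]
Since $-s_i\omega_i=\omega_i+\sum_{j\ne i}a_{ij}\omega_j$, formula \eqref{eq:y} reads $y_k=\xi_{k^+}/\xi_k$. Since $\uw^ks_i=\uw^{k-1}$, formula \eqref{eq:weights} gives $\wt\xi_k=-\alpha_i$. Hence $\wt y_k=0$.

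Apply Corollary \ref{cor:normal} to the two factors of $\xi_k$ when $j<k$, and to $A_j$ when $j\ge k$. This gives
\[
\Omega(A_j,\xi_k)=-\langle\uw^j\omega_{i_j},\alpha_i\rangle+\begin{cases}\langle\omega_{i_j},\alpha_i\rangle&\text{if }j<k,\\-\langle\omega_{i_j},\alpha_i\rangle&\text{if }j\ge k.\end{cases}
\]
So $\Omega(A_j,y_k)$ equals $2\langle\omega_{i_j},\alpha_i\rangle$ for $k\le j<k^+$ and vanishes otherwise. The only position in that range with letter $i$ is $k$. Therefore $\Omega(A_j,y_k)=\langle\alpha_i,\alpha_i\rangle\delta_{jk}$.
\end{proof}

Recall that $\seed(\gamma)$ is $\rho^*\seed(\gamma^+)$ together with the unsupported $z_j$, which are frozen and have zero rows in the exchange matrix.

\begin{thm}\label{thm:main}
For every semisimple $G$ and every subexpression $\gamma$, we have $\cA(\seed(\gamma),\emptyset)=\C[\cO^\gamma]$. The seed $\seed(\gamma)$ is adapted, so this cluster structure is compatible with the standard Poisson structure.
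\end{thm}

\begin{proof}
The map $\rho$ is Poisson and $T$-equivariant. So by Proposition \ref{prop:cell}, the pulled back variables satisfy the conditions of Definition \ref{def:adapted} among themselves. By (P1) and Proposition \ref{prop:split}, an unsupported $z_j$ is log-canonical with all the other variables, and $\Omega(z_j,y_k)=\langle\beta_j,\wt y_k\rangle=0$. Thus $\seed(\gamma)$ is adapted, and Lemma \ref{lem:GSV} applies.

For the cell, the equality $\cA(\seed(\gamma^+),\emptyset)=\C[\cO^{\gamma^+}]$ is known; it is also Corollary \ref{cor:cell} below, whose proof does not use the present theorem. Adjoining the $m$ isolated frozen variables and using \eqref{eq:product} gives the equality for $\cO^\gamma$.
\end{proof}

\section{Compatibility with transition functions}\label{sec:transition}

\subsection{Recognising exchange ratios}

\begin{lem}\label{lem:rigid}
Let $k$ be a mutable index of an adapted seed in $K$, and let $y$ be a Laurent monomial in its variables. If $\wt y=0$ and $\Omega(A_j,y)=d_k\delta_{jk}$ for all $j$, then $y=y_k$.
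\end{lem}

\begin{proof}
The function $f=y/y_k$ has weight zero and Poisson commutes with all of $K$. Put $\theta_j=\zeta_j\,\partial f/\partial\zeta_j$. For each $r$, the conditions $\wt f=0$ and $\{\zeta_r,f\}=0$ give
\[
\sum_j\langle\alpha_{i_r},\alpha_{i_j}\rangle\theta_j=0,\qquad
\sum_j\sgn(j-r)\langle\alpha_{i_r},\alpha_{i_j}\rangle\theta_j=0.
\]
Adding these expresses $\theta_r$ linearly through the $\theta_j$ with $j>r$. So all $\theta_r$ vanish, and the monomial $f$ is $1$.
\end{proof}

Let $\Gamma$ be a subgroup of $K^\times$. We say that two adapted seeds \emph{agree modulo $\Gamma$} if their index sets can be identified so that, for some subset $S$:
\begin{itemize}
\item in each seed, the variables indexed by $S$ generate $\Gamma$;
\item outside $S$, the seeds have the same mutable indices and the same $d_k$, and corresponding variables have ratio in $\Gamma$.
\end{itemize}
This relation is transitive.

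\begin{lem}\label{lem:agree}
If two adapted seeds agree modulo $\Gamma$, then their exchange ratios coincide at every mutable $k\notin S$. In particular their freezings at $S$ are quasi-equivalent. After mutation at such a $k$, they still agree modulo $\Gamma$.
\end{lem}

\begin{proof}
The ratio $y_k$ of the first seed commutes with $\Gamma$. So it satisfies the hypotheses of Lemma \ref{lem:rigid} in the second seed, and the two ratios are equal. Comparing exponents modulo $\Gamma$ shows that the entries $\ep_{jk}$ with $j\notin S$ are equal. The last claim follows from \eqref{eq:mutation}.
\end{proof}

\subsection{Mutation sequences from chains of intervals}
A \emph{chain} is a sequence of intervals $\emptyset=I_0\subset I_1\subset\dots\subset I_\ell=[1,\ell]$ with $|I_r|=r$. Suppose the letter $i$ occurs at least $n\ge1$ times in $\uw$. The \emph{variable} of the chain with index $(i,n)$ is $\Delta_{\omega_i}[I_r]$, for any $I_r$ containing exactly $n$ letters $i$. This is well defined by Lemma \ref{lem:minors}(a). The chain $I_r=[1,r]$ gives the variables of $\seed(\uw)$, and $(i,n)$ is frozen when $n$ is the total number of letters $i$.

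\begin{prop}\label{prop:chain}
The variables of any chain, indexed in this way, belong to a common seed mutation equivalent to $\seed(\uw)$.
\end{prop}

\begin{proof}
Consider the move that exchanges $[a,b-1]$ and $[a+1,b]$ between the members $[a+1,b-1]$ and $[a,b]$ of a chain. Encode a chain by the sides on which $I_2,\dots,I_\ell$ grow. A move swaps two neighbouring entries of this code or changes the first entry, so moves connect all chains. By Proposition \ref{prop:cell} and Lemma \ref{lem:GSV}, it suffices to show that a move applied to the variables of an adapted seed is trivial or a mutation.

If $i_a\ne i_b$, no variable changes. Let $i_a=i_b=i$ and $\omega=\omega_i$. The move then exchanges $X=\Delta_\omega[a,b-1]$ and $X'=\Delta_\omega[a+1,b]$ at a mutable index $k$. Lemma \ref{lem:minors}(c) gives $XX'=M_1+M_2$, where
\[
M_1=\Delta_\omega[a,b]\,\Delta_\omega[a+1,b-1],\qquad M_2=\Delta_{2\omega-\alpha_i}[a+1,b-1]
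\]
are coprime monomials in the unchanged variables. We show that
\[
y=M_1/M_2=\Delta_\omega[a,b]\,\Delta_{-s_i\omega}[a+1,b-1]
\]
or its inverse is the exchange ratio at $k$.

Put $p=\uw^{a-1}\omega$, $q=\uw^b\omega$ and $r=\uw^{b-1}\omega$. The two factors of $y$ have weights $q-p$ and $p-q$. In Corollary \ref{cor:normal} they contribute $p+q$ and $-p-q$. So $y$ has weight zero, and it commutes with the minors of all intervals that contain $[a,b]$ or are contained in $[a+1,b-1]$. This covers every unchanged variable. Since $\wt X=r-p$, the same corollary gives
\[
\Omega(X,y)=-\langle p+q,r-p\rangle+\langle p+r,p-q\rangle
=2\langle p,p\rangle-2\langle q,r\rangle=2\langle\omega,\omega-s_i\omega\rangle=d_k.
\]
As $XX'=(1+y)M_2$ commutes with $y$, also $\Omega(X',y^{-1})=d_k$. By Lemma \ref{lem:rigid}, the exchange ratio is $y$ in a seed containing $X$, and $y^{-1}$ in a seed containing $X'$. In either case $XX'=M_1+M_2$ is the exchange relation.
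\end{proof}

\begin{cor}\label{cor:cell}
We have $\cA(\seed(\uw),\emptyset)=\C[\cO^{\uw}]$.
\end{cor}

\begin{proof}
Write $\cA$ and $R$ for the two sides. Each $c_k=\Delta_{\omega_{i_k}}[k,k]$ is a variable of a chain, so $R\subseteq\cA$.

Each variable $X$ of a chain is irreducible in $R$. Indeed, if $X=fh$ with $f,h\in R\subseteq\cA$, then $f$ and $h$ are scalar multiples of Laurent monomials in the seed of the chain. A monomial in $\cA$ has no negative exponent. At a frozen index this is the Laurent phenomenon. At a mutable index $k$, a negative exponent would put the non-trivial exchange binomial in the denominator after mutating at $k$. So $f$ or $h$ is a scalar.

Now write an element of $\cA$ in lowest terms over $R$, and suppose its denominator has a prime factor. Expand the element in the seeds of the chains $([1,r])_r$ and $([\ell-r+1,\ell])_r$. The prime factor must be proportional both to a mutable variable $\Delta_{\omega_i}[1,b]$ and to a mutable variable $\Delta_{\omega_j}[a,\ell]$. Comparing the last coordinate on which these depend, we see that $i=j$ and that $[1,b]$ contains the last letter $i$ of $\uw$. Then $\Delta_{\omega_i}[1,b]$ is frozen, a contradiction.
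\end{proof}

\subsection{The transition to an arbitrary chart}
Let $\Gamma_\gamma\subset K^\times$ be the group generated by the unsupported coordinates of $\cO^\gamma$.

\begin{thm}\label{thm:transition}
There is a sequence of mutations $\mu_\gamma$ such that $\mu_\gamma(\seed(\uw))$ and $\seed(\gamma)$ agree modulo $\Gamma_\gamma$. Consequently $\seed(\gamma)$ is quasi-equivalent to a freezing of $\mu_\gamma(\seed(\uw))$, and both the transition map $\cO^{\uw}\dashrightarrow\cO^\gamma$ and its composite with $\rho$ are rational quasi-cluster.
\end{thm}

\begin{proof}
The consequences follow from the first statement and Lemma \ref{lem:agree}. We prove the first statement by induction on $m$, the case $m=0$ being trivial. Let $j$ be the last unsupported position of $\gamma$, and let $\delta$ be obtained from $\gamma$ by making $j$ supported. The coordinates of the two charts are equal before $j$ and mutually inverse at $j$. So $\Gamma_\gamma$ is generated by $\Gamma_\delta$ and $z_j$.

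Choose a chain for $\delta^+$ with $I_1=\{j\}$. Deleting $j$ gives a chain for $\gamma^+$. Pull back the two seeds given by Proposition \ref{prop:chain} and add the isolated frozen variables. We obtain adapted seeds $\mathbf{t}_\delta$ and $\mathbf{t}_\gamma$, mutation equivalent to $\seed(\delta)$ and $\seed(\gamma)$ respectively.

By \eqref{eq:pullback}, the pulled back variables are $\Delta^\delta_{\omega_i}[a,b]$ and $\Delta^\gamma_{\omega_i}[a,b]$, for the same intervals $[a,b]\ni j$. The variable of $\mathbf{t}_\delta$ with index $(i_j,1)$ is $z_j^{-1}$. Applying \eqref{eq:change} to the subword in positions $j,\dots,b$ shows that
\[
\Delta^\gamma_{\omega_i}[a,b]\big/\Delta^\delta_{\omega_i}[a,b]\ \text{ is a power of }z_j .
\]
Hence $\mathbf{t}_\delta$ and $\mathbf{t}_\gamma$ agree modulo $\Gamma_\gamma$. Here the index $(i_j,1)$ of $\mathbf{t}_\delta$ is matched with the isolated variable $z_j$, the index $(i_j,n+1)$ is matched with $(i_j,n)$, and all other indices are unchanged.

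By induction, $\mu_\delta(\seed(\uw))$ agrees with $\seed(\delta)$ modulo $\Gamma_\delta$. Apply to it the mutations taking $\seed(\delta)$ to $\mathbf{t}_\delta$. By Lemma \ref{lem:agree}, the result agrees with $\mathbf{t}_\delta$ modulo $\Gamma_\delta$. Adding $(i_j,1)$ to $S$, it also agrees with $\mathbf{t}_\delta$, and hence with $\mathbf{t}_\gamma$, modulo $\Gamma_\gamma$. Now apply the mutations taking $\mathbf{t}_\gamma$ to $\seed(\gamma)$, and use Lemma \ref{lem:agree} once more.
\end{proof}

\begin{rem}
At each step, choose the chain that grows from $j$ all the way to the left and then to the right. Reach it from the standard chain by postponing the addition of the first letter, then of the second, and so on, and do the same for $\gamma^+$. Then $\mu_\gamma$ is the explicit sequence $\overrightarrow{\mu_\gamma}$ of \cite{Che26}. By Remark \ref{rem:same}, the steps of the induction are the successive pullbacks along $\cO^{\delta^+}\dashrightarrow\cO^{\gamma^+}$ considered there.
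\end{rem}

\begin{eg}
In Example \ref{eg:running}, we have $z_k=c_k$ for $k\le3$ and $z_4=c_4^{-1}$. The chain $[4,4]\subset[3,4]\subset[2,4]\subset[1,4]$ has variables
\[
c_4,\qquad c_3=x_3,\qquad c_2c_4-c_3=c_4x_2,\qquad c_1c_3-c_2=x_1x_3-x_2 .
\]
Mutating at $c_3$ produces $c_1c_4-1=c_4x_1$. After freezing $c_4$ and removing its powers, we obtain the variables $x_1$, $x_2$ and $x_1x_3-x_2$ of $\rho^*\seed(\gamma^+)$.
\end{eg}

\end{document}
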